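\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fp}[2]{\langle #1\cdot #2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A Short Proof of Staynova's Theorem on the Ellis Semigroup of a Bijective Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Staynova \cite{Sta}: for a class of bijective substitutions, the Ellis semigroup has two minimal left ideals, each with $q$ idempotents, where $q$ can be read off from the substitution. The proof finds all idempotents directly from their action on the fixed points. It uses no factor of the system, no recognisability theorem and no structure theory of minimal ideals. Like the proof of Kellendonk and Yassawi \cite{KY22}, it applies to every primitive aperiodic bijective substitution.
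\end{abstract}

\section{Introduction}

The Ellis semigroup encodes the proximal behaviour of a dynamical system in its idempotents and minimal left ideals. Bijective substitutions form one of the few families of non-tame systems for which these are known. Haddad and Johnson \cite{HJ} studied the binary case. Staynova \cite{Sta} found a gap in their argument and proved a theorem over arbitrary finite alphabets. It says that if a bijective substitution satisfies a partition condition of Martin \cite{Mar}, then its Ellis semigroup has two minimal left ideals with $q$ idempotents each, where $q$ counts the column sets of an auxiliary substitution. Kellendonk and Yassawi \cite{KY22} removed the partition condition as part of a much fuller description of the semigroup, which they have recently extended to quasi-bijective substitutions \cite{KY26}.

These proofs start from the factor map onto an adding machine. The existence of this map rests on recognisability, that is, on the uniqueness of the way in which a point is cut into substituted blocks. Staynova places a second substitution system between the subshift and its maximal equicontinuous factor, and lifts idempotents through the two extensions. Kellendonk and Yassawi determine the fibres which contain proximal pairs, and put the semigroup induced on one such fibre in Rees matrix form.

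In this article, we prove Staynova's theorem (Theorem \ref{main}) inside the subshift itself. The main step is Lemma \ref{local}. If $u$ is an idempotent, then \emph{any} way of cutting a point $x$ into substituted blocks also cuts $ux$, so we never need the cutting to be unique. By bijectivity, $x$ and $ux$ can pass from agreement to disagreement only at a cut. If $ux\neq x$, some position is therefore a cut at every level, and $x$ is a shift of a fixed point. What remains is a calculation with two-letter words. Once all idempotents are listed, the minimal ideals can be read off. The only general tool is the Ellis--Numakura lemma, whose short proof we include.

Our contribution is the proof; the conclusions are already in \cite{Sta,KY22}. Both of those papers study the action on fixed points, and we take from \cite{Sta} the use of shifts by $nr^k$, where $r$ is the length of the substitution. Our set $R$ is the set $I_\theta$ of \cite{KY22}. That the two ideals correspond to the two directions of time is explained in \cite{KY22,BK}. Lemma \ref{local} replaces the usual analysis of proximal pairs in the fibres over the adding machine (see also \cite{BDM}). Its first step is a form of the familiar fact that an idempotent ultrafilter on $\Z$ contains $N\Z$ for every $N\geq1$; see \cite{HS}.

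Sections \ref{subst} and \ref{ellis} fix notation for substitutions and for the Ellis semigroup. In Section \ref{ratios}, we introduce the set $R$ and check that it has $q$ elements. In Section \ref{finding}, we prove the theorem and deduce the binary case.

\section{Background on Bijective Substitutions}\label{subst}

Let $\A$ be a finite alphabet containing a letter $0$, and let $\sigma$ be the shift on $\A^\Z$, given by $(\sigma x)_n=x_{n+1}$. A \emph{substitution of length $r\geq2$} is a map
$$\theta(a)=\theta_0(a)\theta_1(a)\ldots\theta_{r-1}(a),\qquad a\in\A,$$
and the maps $\theta_i:\A\to\A$ are its \emph{columns}. It acts on words and on $\A^\Z$ by concatenation, with $\theta(x_0)$ starting at position $0$. This action is continuous, and $\theta\sigma=\sigma^r\theta$.

We call $\theta$ \emph{bijective} if its columns are permutations. The columns of $\theta^k$ are then permutations too, so two blocks $\theta^k(a)$ and $\theta^k(b)$ agree everywhere or nowhere. Some power of a bijective substitution is in \emph{standard form}, meaning that its first and last columns are the identity. In standard form, $\theta^k(a)$ is both a prefix and a suffix of $\theta^{k+1}(a)$. We write $\theta^\infty(a)$ for the right-infinite word which begins with every $\theta^k(a)$. We call $\theta$ \emph{aperiodic} if these infinite words are not periodic, and \emph{primitive} if, for some $k$, every block $\theta^k(a)$ contains every letter.

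\begin{hyp}\label{standing}
Throughout, $\theta$ is a primitive aperiodic bijective substitution of length $r$ in standard form, and $X$ is the shift-orbit closure of a point $\omega\in\A^\Z$ with $\theta\omega=\omega$.
\end{hyp}

This is the setting of \cite{Sta}, where primitivity is tacit. A word is \emph{legal} if it occurs in a point of $X$, and $P_\theta$ is the set of legal two-letter words. By primitivity, every letter $a$ occurs in $\omega$, and hence so does $\theta(a)$.

Put $X_k=\theta^k(X)$. This is the closure of $\{\sigma^{mr^k}\omega:m\in\Z\}$, so
\begin{equation}\label{cover}
\sigma^{r^k}X_k=X_k,\qquad X=\bigcup_{0\leq j<r^k}\sigma^jX_k .
\end{equation}
We shall not need to know whether this union is disjoint.

For letters $a,b$, let $\fp ab\in\A^\Z$ be the point which reads $\theta^k(a)\theta^k(b)$ on $[-r^k,r^k)$ for every $k$. It is fixed by $\theta$. For any $y\in\A^\Z$, the point $\theta^ky$ has the same letters as $y$ at positions $-1$ and $0$, and it agrees with $\fp{y_{-1}}{y_0}$ on $[-r^k,r^k)$. Hence $\theta^ky\to\fp{y_{-1}}{y_0}$, and the fixed points of $\theta$ in $X$ form the finite set
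\begin{equation}\label{fixed}
F=\{\fp ab:ab\in P_\theta\}=\bigcap_{k\geq1}X_k .
\end{equation}

\section{Background on the Ellis Semigroup}\label{ellis}

The \emph{Ellis semigroup} $E$ is the closure of $\{\sigma^n:n\in\Z\}$ in $X^X$, with the product topology. It is a compact semigroup under composition, its elements commute with $\sigma$, and $p\mapsto pp'$ is continuous for each $p'\in E$. By the definition of the topology, for each $p\in E$ and each finite $Y\subseteq X$ there is an integer $n$ such that
\begin{equation}\label{approx}
(px)_{-1}(px)_0=x_{n-1}x_n\qquad\text{for all }x\in Y.
\end{equation}

An \emph{idempotent} is an element $u$ with $u^2=u$. A \emph{left ideal} is a nonempty set $I\subseteq E$ with $EI\subseteq I$, and it is \emph{minimal} if it contains no other left ideal.

\begin{lem}[Ellis--Numakura \cite{Ell,Num}]\label{EN}
Every nonempty closed subsemigroup of $E$ contains an idempotent. So does every left ideal.
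\end{lem}

\begin{proof}
By compactness and Zorn's lemma, the given semigroup contains a minimal nonempty closed subsemigroup $M$. Take $u\in M$. Then $Mu$ is a closed subsemigroup of $M$, so $Mu=M$. Thus the closed subsemigroup $\{p\in M:pu=u\}$ is nonempty, so it equals $M$, and $u^2=u$. Finally, a left ideal containing $p$ contains the closed subsemigroup $Ep$.
\end{proof}

\section{The Column Ratios}\label{ratios}

\begin{defn}[$R$, \cite{KY22}]
For $1\leq i<r$ put $\rho_i=\theta_i\theta_{i-1}^{-1}$, and let $R=\{\rho_1,\ldots,\rho_{r-1}\}$.
\end{defn}

The word $c\,\rho_i(c)$ occurs in $\theta(\theta_{i-1}^{-1}(c))$. Hence $\fp c{\rho(c)}\in F$ for all $c\in\A$ and $\rho\in R$.

\begin{xmpl}\label{examples}
For the Thue--Morse substitution $0\mapsto0110$, $1\mapsto1001$, the set $R$ consists of both permutations of $\{0,1\}$. For the six-letter example of \cite{Sta},
$$0\mapsto0120,\quad1\mapsto1501,\quad2\mapsto2342,\quad3\mapsto3453,\quad4\mapsto4234,\quad5\mapsto5015,$$
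it consists of $(0\,1\,5)(2\,3\,4)$, $(0\,1\,2\,3\,4\,5)$ and $(0\,1\,5\,3\,4\,2)$.
\end{xmpl}

For $n\in\Z$, define $f_n:F\to F$ by $f_n(x)=\fp{x_{n-1}}{x_n}$. Thus $f_0$ is the identity.

\begin{lem}\label{moves}
For each $n\neq0$ there are $\rho\in R$ and a permutation $g$ of $\A$ such that, on all of $F$,
\begin{equation}\label{form}
f_n\fp ab=
\begin{cases}
\fp{\rho^{-1}g(b)}{g(b)}&\text{if }n>0,\\
\fp{g(a)}{\rho g(a)}&\text{if }n<0.
\end{cases}
\end{equation}
Every $\rho\in R$ arises in this way for some $n>0$ and for some $n<0$. Moreover, $|R|\geq2$.
\end{lem}

\begin{proof}
The columns of $\theta^{k+1}$ are obtained by replacing each column $g$ of $\theta^k$ by the list $\theta_0g,\ldots,\theta_{r-1}g$, which begins and ends with $g$. By induction, any two adjacent columns of $\theta^k$ have the form $g,\rho g$ with $\rho\in R$. For large $k$, positions $n-1$ and $n$ of $\fp ab$ lie in the block $\theta^k(b)$ if $n>0$, and in the block $\theta^k(a)$ if $n<0$. This gives \eqref{form}. The ratio $\rho_i$ arises for $n=i$ and for $n=i-r$. If $R=\{\rho\}$, then $\theta^\infty(b)=b\,\rho(b)\,\rho^2(b)\ldots$ is periodic, contrary to Hypothesis \ref{standing}.
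\end{proof}

The rest of this section serves only to translate $|R|$ into the notation of \cite{Sta}. Let $t=\theta^\infty(0)$. The \emph{height} $h$ is the largest integer coprime to $r$ which divides every $n$ with $t_n=0$. Let $z(a)$ be the position of the first $0$ in $\theta^\infty(a)$. For $s\in\Z/h\Z$, $k\geq1$ and $0\leq j\leq r^k-2$, put
$$S_s=\{a\in\A:z(a)\equiv-s \bmod h\},\qquad P(s,j,k)=\{\theta^k(a)_j\,\theta^k(a)_{j+1}:a\in S_s\}.$$
\emph{Martin's condition} is that the distinct sets $P(s,j,k)$ partition $P_\theta$.

\begin{defn}[$q$, \cite{Sta}]\label{defq}
Assume Martin's condition, and let $\B$ be the set of cells of the partition. For each $\beta\in\B$, let $a_\beta$ be the last letter of some word in $\beta$. Define a substitution $\phi$ on $\B$ by letting $\phi(\beta)_0=\beta$ and, for $1\leq i<r$, letting $\phi(\beta)_i$ be the cell containing $\theta_{i-1}(a_\beta)\theta_i(a_\beta)$. Then $q$ is the number of distinct sets among
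$$C_i=\{\phi(\beta)_i:\beta\in\B\},\qquad 1\leq i<r.$$
\end{defn}

\begin{propn}\label{qR}
Under Martin's condition, $q=|R|$.
\end{propn}

\begin{proof}
We first check that every class $S_s$ contains some $a_\beta$. Since $t_{r-1}=0$, we have $r\equiv1\bmod h$. If $t_n=a$, then $t$ has a $0$ at position $nr^k+z(a)$ for large $k$, so $a\in S_n$. It follows that $\theta_1(a)=t_{nr+1}\in S_{n+1}$. Every letter occurs in $t$, so for $\beta=P(s-1,0,1)$ we get $a_\beta\in S_s$.

If $a_\beta\in S_s$, then $\phi(\beta)_i=P(s,i-1,1)$. Hence $C_i=\{P(s,i-1,1):s\in\Z/h\Z\}$. The union of these cells is $\{c\,\rho_i(c):c\in\A\}$, the graph of $\rho_i$. A set of cells of a partition is determined by its union, so $C_i=C_j$ if and only if $\rho_i=\rho_j$.
\end{proof}

\section{Finding the Idempotents and the Minimal Ideals}\label{finding}

We first reduce the problem to the finite set $F$.

\begin{lem}\label{local}
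An idempotent $u\in E$ maps $F$ into $F$, and fixes every point of $X$ which is not a shift of a point of $F$. In particular, $u$ is determined by its restriction to $F$.
\end{lem}

\begin{proof}
Fix $k$ and put $N=r^k$. There are finitely many residues modulo $N$, so $u$ lies in the closure of $\{\sigma^n:n\equiv l\bmod N\}$ for some $l$. Then $uX_k\subseteq\sigma^lX_k$, and so
\begin{equation}\label{keep}
uX_k=u^NX_k\subseteq\sigma^{lN}X_k=X_k .
\end{equation}
By \eqref{fixed}, $uF\subseteq F$.

Suppose that $y=ux$ is different from $x$. Since $ux=uy$, \eqref{approx} shows that $x$ and $y$ agree at some position. They also disagree at some position. After shifting both, we may therefore assume that they agree at exactly one of the positions $-1$ and $0$. We show that then $x\in F$.

Given $k$, use \eqref{cover} to write $x=\sigma^j\theta^kx'$ with $x'\in X$ and $0\leq j<r^k$. By \eqref{keep}, $y=\sigma^j\theta^ky'$ for some $y'\in X$, with the same $j$. If $j>0$, then $x_{-1}x_0$ and $y_{-1}y_0$ are found at positions $j-1,j$ of the blocks $\theta^k(x'_0)$ and $\theta^k(y'_0)$. This is impossible, because these blocks agree everywhere or nowhere. So $j=0$. Thus $x\in X_k$ for all $k$, and $x\in F$.

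The last assertion follows because $u$ commutes with $\sigma$.
\end{proof}

For $\rho\in R$, define idempotent maps $e_\rho^+,e_\rho^-:F\to F$ by
$$e_\rho^+\fp ab=\fp{\rho^{-1}(b)}{b},\qquad e_\rho^-\fp ab=\fp a{\rho(a)} .$$

\begin{lem}\label{list}
The restrictions to $F$ of the idempotents of $E$ are exactly the identity and the maps $e_\rho^\pm$, $\rho\in R$.
\end{lem}

\begin{proof}
Note that the $m$th power of the map \eqref{form} is given by the same formula, with $g^m$ in place of $g$.

Let $u$ be an idempotent. Since $uF\subseteq F$, applying \eqref{approx} to $Y=F$ gives $u|_F=f_n$ for some $n$. If $n=0$, this is the identity. Otherwise $f_n^2=f_n$ forces $g^2=g$ in \eqref{form}, so $g=\id$ and $u|_F=e_\rho^\pm$.

Conversely, let $e$ be one of the maps $e_\rho^\pm$. Permutations of $\A$ have finite order, so Lemma \ref{moves} gives $e=f_n^m$ for some $n$ and some $m\geq1$. For $x\in F$ we have
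$$\sigma^{nr^k}x=\theta^k\sigma^nx\longrightarrow f_n(x)\qquad(k\to\infty).$$
Thus any cluster point $p\in E$ of the sequence $(\sigma^{nr^k})_k$ satisfies $p|_F=f_n$, and $p^m|_F=e$. The elements of $E$ which restrict to $e$ therefore form a nonempty closed subsemigroup. By Lemma \ref{EN}, one of them is an idempotent.
\end{proof}

Write $u_\rho^\pm$ for the unique idempotent of $E$ which extends $e_\rho^\pm$. We can now deduce the main theorem.

\begin{thm}[\cite{Sta}; \cite{KY22} without Martin's condition]\label{main}
Under Hypothesis \ref{standing}, the Ellis semigroup $E$ has exactly two minimal left ideals, $L^+$ and $L^-$. Each has exactly $|R|$ idempotents, namely the $u_\rho^+$ and the $u_\rho^-$ respectively, and the only other idempotent of $E$ is the identity. In particular, if the sets $P(s,j,k)$ partition $P_\theta$, then $E$ has two minimal left ideals with $q$ idempotents each.
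\end{thm}

\begin{proof}
By Lemmas \ref{local} and \ref{list}, the idempotents of $E$ are the identity and the $u_\rho^\pm$. For $\rho,\tau\in R$ we have $u_\rho^+u_\tau^+=u_\rho^+$, since the two sides agree on $F$, commute with $\sigma$, and fix all points outside the shifts of $F$. Hence the left ideal $L^+=Eu_\rho^+$ does not depend on $\rho$. Likewise, $L^-=Eu_\rho^-$ does not depend on $\rho$.

Take any $\rho\neq\tau$ in $R$; such a pair exists by Lemma \ref{moves}. Choose $b$ with $\rho^{-1}(b)\neq\tau^{-1}(b)$, and consider the distinct points
$$x=\fp{\rho^{-1}(b)}b,\qquad y=\fp{\tau^{-1}(b)}b$$
of $F$. The map $u_\rho^+$ sends both to $x$, and $u_\tau^+$ sends both to $y$. So $u_\rho^+\neq u_\tau^+$, and every element of $L^+$ identifies $x$ with $y$. The identity and the idempotents with sign $-$ do not, since on $F$ they preserve the letter at position $-1$. Therefore the idempotents of $L^+$ are exactly the $|R|$ idempotents with sign $+$. By symmetry, those of $L^-$ are the $|R|$ idempotents with sign $-$. In particular, neither of $L^+$ and $L^-$ contains the other.

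Every left ideal contains an idempotent $u$ by Lemma \ref{EN}, and hence contains $Eu$, which is $E$, $L^+$ or $L^-$. So every left ideal contains $L^+$ or $L^-$. As these two are incomparable, they are minimal, and no other left ideal is. The last assertion is Proposition \ref{qR}.
\end{proof}

For instance, the six-letter substitution of Example \ref{examples} has three idempotents in each minimal left ideal. Over two letters, we recover the binary statement of \cite{HJ,Sta}.

\begin{cor}
If $\A=\{0,1\}$, then $E$ has two minimal left ideals with two idempotents each. Let $\tau$ exchange the two letters, and put $v=\fp11$, $\overline v=\fp00$, $w=\fp01$, $\overline w=\fp10$. The four idempotents act on these points as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c||c|c|c|c}
ideal & idempotent & $v$ & $\overline v$ & $w$ & $\overline w$\\
\hline\hline
$L^+$ & $u_\tau^+$ & $w$ & $\overline w$ & $w$ & $\overline w$\\
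$L^-$ & $u_\tau^-$ & $\overline w$ & $w$ & $w$ & $\overline w$\\
$L^+$ & $u_{\id}^+$ & $v$ & $\overline v$ & $v$ & $\overline v$\\
$L^-$ & $u_{\id}^-$ & $v$ & $\overline v$ & $\overline v$ & $v$
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
Since $|R|\geq2$, we have $R=\{\id,\tau\}$. Now apply Theorem \ref{main} and the formulas for $e_\rho^\pm$.
\end{proof}

\begin{rmk}
In order, the rows are the maps $g_1,g_2,g_3,g_4$ of \cite{Sta}. With composition from right to left, $g_1$ shares its minimal left ideal with $g_3$. The pair $g_1,g_2$, which is grouped together in the last section of that paper, generates a common right ideal instead, since $g_1g_2=g_2$ and $g_2g_1=g_1$. The counts are unaffected.
\end{rmk}

\begin{thebibliography}{BDM04}

\bibitem[BDM04]{BDM}
F.~Blanchard, F.~Durand and A.~Maass.
Constant-length substitutions and countable scrambled sets.
\emph{Nonlinearity} 17 (2004), 817--833.

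\bibitem[BK20]{BK}
M.~Barge and J.~Kellendonk.
Complete regularity of Ellis semigroups of $\Z$-actions.
arXiv:2001.02751, 2020.

\bibitem[Ell58]{Ell}
R.~Ellis.
Distal transformation groups.
\emph{Pacific J. Math.} 8 (1958), 401--405.

\bibitem[HJ97]{HJ}
K.~N. Haddad and A.~S.~A. Johnson.
IP cluster points, idempotents, and recurrent sequences.
\emph{Topology Proc.} 22 (1997), 213--226.

\bibitem[HS12]{HS}
N.~Hindman and D.~Strauss.
\emph{Algebra in the Stone--\v{C}ech Compactification}.
Second edition, De Gruyter, 2012.

\bibitem[KY22]{KY22}
J.~Kellendonk and R.~Yassawi.
The Ellis semigroup of bijective substitutions.
\emph{Groups Geom. Dyn.} 16 (2022), 29--73.

\bibitem[KY26]{KY26}
J.~Kellendonk and R.~Yassawi.
When is the Ellis semigroup a complete conjugacy invariant?
arXiv:2605.29125, 2026.

\bibitem[Mar71]{Mar}
J.~C. Martin.
Substitution minimal flows.
\emph{Amer. J. Math.} 93 (1971), 503--526.

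\bibitem[Num52]{Num}
K.~Numakura.
On bicompact semigroups.
\emph{Math. J. Okayama Univ.} 1 (1952), 99--108.

\bibitem[Sta17]{Sta}
P.~Staynova.
The Ellis semigroup of certain constant length substitutions.
arXiv:1711.10484, first posted 2017.

\end{thebibliography}

\end{document}
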